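\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\calclayout

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\Set}[2]{\left\{#1 \mathrel{} \middle| \mathrel{} #2 \right\}}
\newcommand{\Mag}[1]{\operatorname{Mag}\left( #1 \right)}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title[Magnitude, intrinsic volumes, and hyperplanes]{A direct proof of
  the intrinsic volume bound for the magnitude of a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Meckes bounded the magnitude of a Euclidean convex body by a linear
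  combination of its intrinsic volumes. The known proofs start from a
  theorem on magnitude in $\ell_1^N$ and pass to a limit along
  approximate embeddings. We give a short, self-contained proof which
  stays in Euclidean space. Sorting the cells of a hyperplane
  arrangement by their points nearest to the origin yields an explicit
  Gram representation of the kernel $e^{-\abs{x-y}}$, and the bound is
  then one application of the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction and main results}

Leinster's magnitude \cite{Leinster} assigns to a metric space a number
which measures its effective size. Although the definition comes from
category theory, for subsets of Euclidean space it is tied to volume,
dimension, and curvature; an account is given in \cite{LeMe-survey}.
Exact values are rarely available, and one of the main general
estimates is Meckes's upper bound for convex bodies
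\cite{MM-intrinsic}. The aim of this note is to give an elementary
proof of that bound, using nothing about magnitude beyond its
definition.

Write $\abs{\cdot}$ for the norm of the Euclidean space $\ell_2^d$, and
let $K \subseteq \ell_2^d$ be a \textbf{convex body}, by which we mean
a nonempty compact convex set, possibly without interior points. As in
\cite{MM-intrinsic}, we take the \textbf{magnitude} of $K$ to be
\begin{equation}
  \label{Eq:mag-def}
  \Mag{K} = \sup \frac{\left(\sum_i w_i\right)^2}
  {\sum_{i,j} e^{-\abs{x_i-x_j}} w_i w_j},
\end{equation}
where the supremum runs over finite families of distinct points
$x_i \in K$ and real numbers $w_i$ which are not all zero. With
$\omega_k$ the volume of the unit ball of $\ell_2^k$, the
\textbf{intrinsic volumes} of $K$ are given by Kubota's formula
\begin{equation}
  \label{Eq:Kubota}
  V_k(K) = \binom{d}{k} \frac{\omega_d}{\omega_k \omega_{d-k}}
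  \E \vol_k\bigl(\pi_P(K)\bigr), \qquad 0 \le k \le d,
\end{equation}
in which $\pi_P$ is the orthogonal projection onto a uniformly random
$k$-dimensional subspace $P$.

\begin{thm}[{Meckes \cite[Theorem 1]{MM-intrinsic}}]
  \label{Thm:main}
  Every convex body $K \subseteq \ell_2^d$ satisfies
  \begin{equation}
    \label{Eq:main}
    \Mag{K} \le \sum_{k=0}^d \frac{\omega_k}{4^k} V_k(K).
  \end{equation}
  When $d = 1$ the two sides are equal.
\end{thm}

We know of two earlier proofs. Both rest on a bound of Leinster and
Meckes for convex bodies in $\ell_1^N$ \cite[Theorem
4.6]{LeMe-survey}, which is itself proved by approximating with unions
of cubes and using the $\ell_1$ integral geometry of
\cite{Leinster-int}. The original proof \cite{MM-intrinsic} embeds
$\ell_2^d$ almost isometrically in $\ell_1^N$ by means of the
Berry--Esseen theorem, finds the limits of the $\ell_1$ intrinsic
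volumes, and appeals to the Gromov--Hausdorff lower semicontinuity of
magnitude. The second proof \cite{MM-HT} is shorter and covers all
hypermetric normed spaces. It obtains the embeddings by discretizing a
measure on the sphere, but it still needs the $\ell_1^N$ theorem and
semicontinuity.

We use none of these tools. Instead, we exhibit the right hand side of
\eqref{Eq:main} as the squared norm of an explicit vector.

\begin{thm}
  \label{Thm:Gram}
  For every convex body $K \subseteq \ell_2^d$ there are vectors $v$
  and $(u_x)_{x \in K}$ in a real Hilbert space such that, for all
  $x, y \in K$,
  \[
    \inprod{u_x}{u_y} = e^{-\abs{x-y}}, \qquad
    \inprod{u_x}{v} = 1, \qquad
    \norm{v}^2 = \sum_{k=0}^d \frac{\omega_k}{4^k} V_k(K).
  \]
\end{thm}

Bounding magnitude by such a vector $v$ is a standard step; it is the
easy half of the dual description of magnitude in \cite{MM-mag-etc}.
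Pendyala \cite{Pendyala} has recently used Gram representations in Fock
space to study continuity of magnitude, and has proved the bound
$\Mag{X} \le e^{M(X)}$ for compact spaces $X$ of negative type, where
$M(X)$ is the maximal energy. That bound grows exponentially under
dilation, whereas \eqref{Eq:main} grows polynomially.

Our construction starts from the classical fact that
$e^{-\lambda \abs{x-y}}$ is the probability that $x$ and $y$ share a
cell of a suitable Poisson hyperplane tessellation; see \cite[Chapter
10]{SchWe} for these tessellations and \cite{ORTr} for the use of
random tessellations to represent this kernel. We split that event
according to the hyperplanes through the point $p$ of the cell in $K$
which is nearest to the origin. The remaining hyperplanes must miss the
triangle with vertices $x$, $y$, $p$, and the measure of those which
meet it is half its perimeter. The resulting probability is therefore a
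product of three factors, one for each side, and this gives the Gram
representation.

The devices involved are familiar in other settings. Indexing cells by
an extreme point is a standard way to count them \cite[Section
6.1]{Matousek}, and summing over the constraints which determine an
optimum is the method of Clarkson and Shor \cite{ClSh} (see also
\cite{GaWe}). What appears to be new is the identity in Proposition
\ref{Pro:identity} and its use at two different intensities. The proofs
are in section \ref{S:proofs}, and are written so that no knowledge of
Poisson processes is needed.

\section{Proofs of Theorems \ref{Thm:main} and \ref{Thm:Gram}, and a
  remark on other norms}
\label{S:proofs}

We describe hyperplanes by affine functions $h(z) = \inprod{g}{z} - t$,
with $(g,t) \in \R^d \times \R$. Say that $h$ \textbf{meets} a set if
it has a zero there, and \textbf{misses} it otherwise. Let $\Hyp$ be
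the set of those $h$ which meet $K$, and give it the measure
\[
  d\mu(h) = \sqrt{\pi/2} \ d\gamma(g) \, dt,
\]
where $\gamma$ is the standard Gaussian measure on $\R^d$. Since $K$ is
bounded, $m = \mu(\Hyp)$ is finite. For a tuple
$A = (h_1, \dots, h_k) \in \Hyp^k$ and a point $x \in K$, put
\begin{align*}
  F_A & = \Set{z \in K}{h_i(z) = 0 \text{ for all } i}, \\
  C_A(x) & = \Set{z \in K}{h_i(x) h_i(z) \ge 0 \text{ for all } i}.
\end{align*}
Both sets are compact and convex, and the \textbf{cell} $C_A(x)$
contains $x$ and $F_A$. Let
$\Omega_k = \Set{A \in \Hyp^k}{F_A \neq \emptyset}$. For $k = 0$ there
is just the empty tuple, which has mass $1$ and satisfies
$F_A = C_A(x) = K$.

We first record two classical formulas. The second is equivalent to a
formula of Tsirelson \cite{Tsirelson} which is also used in
\cite{MM-intrinsic}.

\begin{lemma}
  \label{Lem:Crofton}
  For $x, y, z \in K$,
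  \begin{equation}
    \label{Eq:triangle}
    \mu \Set{h}{h \text{ meets } \conv\{x,y,z\}}
    = \tfrac{1}{2} \bigl(\abs{x-y} + \abs{x-z} + \abs{y-z}\bigr).
  \end{equation}
  Moreover, $\mu^k(\Omega_k) = 0$ for $k > d$, and
  \begin{equation}
    \label{Eq:Omega}
    \mu^k(\Omega_k) = \frac{k! \, \omega_k}{2^k} V_k(K)
    \qquad \text{for } 0 \le k \le d.
  \end{equation}
\end{lemma}

\begin{proof}
  For fixed $g$, the values of $t$ counted in \eqref{Eq:triangle} form
  the interval spanned by $\inprod{g}{x}$, $\inprod{g}{y}$, and
  $\inprod{g}{z}$. Its length is half the sum of the three distances
  between these numbers. Since
  $\int \abs{\inprod{g}{a}} \, d\gamma(g) = \sqrt{2/\pi} \abs{a}$ for
  $a \in \R^d$, this gives \eqref{Eq:triangle}.

  Let $k \ge 1$ and let $G$ be the matrix with rows $g_1, \dots, g_k$.
  Then $A \in \Omega_k$ exactly when $(t_1, \dots, t_k) \in G(K)$.
  Hence $\mu^k(\Omega_k) = (\pi/2)^{k/2} \, \E \vol_k(G(K))$ for a
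  standard Gaussian $k \times d$ matrix $G$, and this vanishes if
  $k > d$. If $k \le d$, then
  $\vol_k(G(K)) = \sqrt{\det GG^t} \, \vol_k(\pi_P(K))$, where the row
  space $P$ is uniform and independent of $GG^t$ by rotation
  invariance. By Gram--Schmidt, $\sqrt{\det GG^t}$ is a product of
  independent chi variables with $j = d-k+1, \dots, d$ degrees of
  freedom, whose means are $j \omega_j / (\sqrt{2\pi} \, \omega_{j-1})$.
  Thus
  \[
    \mu^k(\Omega_k) = \frac{1}{2^k} \frac{d!}{(d-k)!}
    \frac{\omega_d}{\omega_{d-k}} \E \vol_k\bigl(\pi_P(K)\bigr),
  \]
  which is \eqref{Eq:Omega} by \eqref{Eq:Kubota}.
\end{proof}

In particular, the functions meeting a segment $[x,y] \subseteq K$ have
measure $\abs{x-y}$, and those vanishing at a given point have measure
zero.

Each convex body $L$ has a unique point $p(L)$ of least norm. For
$A \in \Omega_k$ write $p_A = p(F_A)$. We say that $A$ \textbf{pins}
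$x$ if $p(C_A(x)) \in F_A$. Since $F_A \subseteq C_A(x)$, this is the
same as saying that $A \in \Omega_k$ and $p(C_A(x)) = p_A$. For
$x \in K$ and $A \in \Omega_k$ define\footnote{These functions are
  Borel. Indeed, $p(C_A(x))$ and $p_A$ are the limits as $r \to \infty$
  of the minimizers over $z \in K$ of
  $\abs{z}^2 + r \sum_i \max\{0, -h_i(x)h_i(z)\}$ and
  $\abs{z}^2 + r \sum_i \abs{h_i(z)}$ respectively, and these
  minimizers are continuous in $A$.}
\[
  u_x(A) =
  \begin{cases}
    e^{-\abs{x - p_A}} & \text{if $A$ pins $x$,} \\
    0 & \text{otherwise.}
  \end{cases}
\]

\begin{lemma}
  \label{Lem:side}
  For almost every $A \in \Hyp^k$, if $A$ pins both $x$ and $y$, then
  every member of $A$ misses $[x,y]$.
\end{lemma}

\begin{proof}
  Fix $i$, and let $B$ be the tuple $A$ with $h_i$ deleted. The point
  $p_B$, when defined, does not depend on $h_i$. By Fubini's theorem we
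  may therefore discard the null set on which $h_i(p_B) = 0$.

  Suppose that $A$ pins $x$ and $y$. Then
  $\emptyset \neq F_A \subseteq F_B$, so $p_B$ is defined and
  $\abs{p_B} \le \abs{p_A}$. Also $p_B \neq p_A$, because
  $h_i(p_A) = 0$. As $p_A$ is the unique point of least norm in
  $C_A(x)$, it follows that $p_B \notin C_A(x)$. All the other members
  of $A$ vanish at $p_B$, so we must have $h_i(x) h_i(p_B) < 0$.
  Likewise $h_i(y) h_i(p_B) < 0$, and hence $h_i(x) h_i(y) > 0$.
\end{proof}

\begin{prop}
  \label{Pro:identity}
  For all $x, y \in K$ and $\lambda > 0$,
  \begin{equation}
    \label{Eq:identity}
    e^{-\lambda \abs{x-y}/2} = \sum_{k=0}^d \frac{\lambda^k}{k!}
    \int_{\Omega_k} (u_x u_y)^{\lambda/2} \ d\mu^k.
  \end{equation}
\end{prop}

\begin{proof}
  Fix $n \ge 0$. For $A = (h_1, \dots, h_n) \in \Hyp^n$ and
  $S \subseteq \{1, \dots, n\}$, write $A_S = (h_j)_{j \in S}$. Let
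  $E \subseteq \Hyp^n$ be the set where every $h_j$ misses $[x,y]$, and
  let $E_S \subseteq \Hyp^n$ be the set where
  \[
    A_S \text{ pins $x$ and $y$}, \quad \text{and} \quad
    h_j \text{ misses } \conv\{x, y, p_{A_S}\}
    \text{ for every } j \notin S.
  \]
  We claim that, up to a null set, $E$ is the disjoint union of the
  sets $E_S$. Given $A$, put
  \[
    p = p(C_A(x)) \qquad \text{and} \qquad T = \Set{j}{h_j(p) = 0}.
  \]

  Suppose that $A \in E_S$. The point $p_{A_S}$ has least norm in
  $C_{A_S}(x)$. It lies in the smaller set $C_A(x)$, because the $h_j$
  with $j \notin S$ miss $[x, p_{A_S}]$. Hence $p_{A_S} = p$, and so
  $S = T$. This shows that the sets $E_S$ are disjoint. By Lemma
  \ref{Lem:side}, each is contained in $E$ up to a null set.

  Conversely, suppose that $A \in E$. For $j \notin T$, the numbers
  $h_j(x)$, $h_j(y)$, and $h_j(p)$ are nonzero and have the same sign,
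  so $h_j$ misses $\conv\{x,y,p\}$. It also follows that $C_A(x)$ and
  $C_{A_T}(x)$ coincide near $p$. Thus $p$ is a local, and hence
  global, minimizer of the norm on the convex set
  $C_{A_T}(x) = C_{A_T}(y)$. Since $p \in F_{A_T}$, the tuple $A_T$
  pins $x$ and $y$, with $p_{A_T} = p$. So $A \in E_T$, and the claim
  is proved.

  Now take measures. Let $R_k \subseteq \Omega_k$ be the set of tuples
  which pin both $x$ and $y$, and for $B \in R_k$ let
  $s(B) = \frac{1}{2} (\abs{x-y} + \abs{x-p_B} + \abs{y-p_B})$. By
  \eqref{Eq:triangle} and Fubini's theorem, the equality
  $\mu^n(E) = \sum_S \mu^n(E_S)$ reads
  \[
    \bigl(m - \abs{x-y}\bigr)^n = \sum_{k=0}^n \binom{n}{k}
    \int_{R_k} \bigl(m - s(B)\bigr)^{n-k} \ d\mu^k(B).
  \]
  All terms are nonnegative. Multiplying by
  $e^{-\lambda m} \lambda^n / n!$ and summing over $n$, we obtain
  \[
    e^{-\lambda \abs{x-y}} = \sum_{k=0}^\infty \frac{\lambda^k}{k!}
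    \int_{R_k} e^{-\lambda s(B)} \ d\mu^k(B).
  \]
  The terms with $k > d$ vanish by Lemma \ref{Lem:Crofton}, and
  multiplying by $e^{\lambda \abs{x-y}/2}$ gives \eqref{Eq:identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Gram}]
  Regard each $u_x$ as a vector in
  \[
    \bigoplus_{k=0}^d L_2\Bigl(\Omega_k, \frac{2^k}{k!} \mu^k\Bigr),
  \]
  and let $v$ be the function equal to $2^{-k}$ on $\Omega_k$. With
  $\lambda = 2$, the identity \eqref{Eq:identity} says that
  $\inprod{u_x}{u_y} = e^{-\abs{x-y}}$. With $\lambda = 1$ and $y = x$,
  it says that $\inprod{u_x}{v} = 1$. Finally, \eqref{Eq:Omega} gives
  \[
    \norm{v}^2 = \sum_{k=0}^d \frac{\mu^k(\Omega_k)}{2^k k!}
    = \sum_{k=0}^d \frac{\omega_k}{4^k} V_k(K).
    \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
  For points $x_i \in K$ and real numbers $w_i$, Theorem \ref{Thm:Gram}
  and the Cauchy--Schwarz inequality give
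  \[
    \Bigl(\sum_i w_i\Bigr)^2
    = \Bigl\langle \sum_i w_i u_{x_i}, v \Bigr\rangle^2
    \le \norm{v}^2 \sum_{i,j} e^{-\abs{x_i-x_j}} w_i w_j,
  \]
  which proves \eqref{Eq:main}.

  If $d = 1$, we may take $K = [0,\ell]$, and the bound is
  $1 + \ell/2$. This is the known magnitude of an interval \cite{LeWi};
  we recall why it is attained. The case $\ell = 0$ is trivial.
  Otherwise put $x_i = i\ell/n$ for $0 \le i \le n$ and
  $q = e^{-\ell/n}$, and take $w_0 = w_n = 1$ and $w_i = 1-q$ for
  $0 < i < n$. Then $\sum_j q^{\abs{i-j}} w_j = 1+q$ for each $i$. The
  quotient in \eqref{Eq:mag-def} therefore equals
  $\bigl(2 + (n-1)(1-q)\bigr)/(1+q)$, which tends to $1 + \ell/2$ as
  $n \to \infty$.
\end{proof}

\bigskip

We close by noting that the argument also recovers the inequality on
which the earlier proofs depend. Consider a norm
$\norm{a}_\rho = \int \abs{\inprod{g}{a}} \, d\rho(g)$ on $\R^d$, where
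$\rho$ is a finite positive measure on the unit sphere, and take
$d\mu = d\rho(g) \, dt$. Then \eqref{Eq:triangle} holds with distances
measured in $\norm{\cdot}_\rho$. Use those distances in $u_x$ as well,
while still choosing the points $p(L)$ by the Euclidean norm. The
proofs of Lemma \ref{Lem:side} and Proposition \ref{Pro:identity} are
unchanged, and we get
\[
  \Mag{K, \norm{\cdot}_\rho} \le \sum_{k=0}^d \frac{1}{2^k k!}
  \int \vol_k\bigl(G(K)\bigr) \ d\rho(g_1) \cdots d\rho(g_k),
\]
where $G$ has rows $g_1, \dots, g_k$. This is the bound by
Holmes--Thompson intrinsic volumes in \cite[Theorem 1.2]{MM-HT}. For
$\rho = \sum_i \delta_{e_i}$ it is the inequality of \cite[Theorem
4.6]{LeMe-survey} for convex bodies in $\ell_1^d$.

\end{document}
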